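\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newcommand{\proof}{\noindent{\sl Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\tens}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\End}{{\rm End}}

\begin{document}

\begin{center}
{\LARGE EVERY RING EMBEDS IN A SUM\\[4pt] OF TWO NIL RINGS}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We show that a ring which is the sum of two nil subrings
can contain a nonzero idempotent, and indeed can contain any given ring. Over
a field, every algebra embeds in a simple algebra which is the direct sum of
two locally nilpotent subalgebras, and every algebra of countable dimension
embeds in a five-generated primitive one. We also determine exactly which
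locally matricial algebras of countable dimension are sums of two nil
subalgebras. Nonzero ones exist in every positive characteristic and never in
characteristic zero.

\bigskip
\noindent Keywords: sum of subrings -- nil ring -- Wedderburn radical --
idempotent -- simple algebra -- triangular decomposition -- locally matricial
algebra
\end{quote}

\section{Introduction}

Kegel proved in \cite{Keg1} that a ring $R=A+B$ is nilpotent if the subrings
$A$ and $B$ are, and asked in \cite{Keg2} whether the same is true of local
nilpotence. Kelarev \cite{Kel1} showed that it is not: $R$ need not even be
nil. Further examples were given by Salwa \cite{Sal}. Kelarev \cite{Kel2} found a
primitive one in which each summand is the sum of its nilpotent ideals, and
Fukshansky \cite{Fuk} found one with a noncommutative free subring. All these
constructions start from semigroup algebras, and they leave the following
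question unanswered.
\begin{quote}
Can a sum of two nil subrings contain a nonzero idempotent?
\end{quote}
The corresponding question for elements was studied by Ferrero,
Puczy\l owski and Sidki \cite{FPS} and by Grishkov and Sidki \cite{GS}. A
nonzero idempotent can be a sum of two nilpotent elements, even in characteristic
zero. This does not settle the question for subrings, because every product of
the two elements has to be decomposed in its turn, within the same two nil subrings.

A second question comes from Bokut's theorem \cite{Bok} that every algebra over a
field embeds in a simple algebra which is a sum of three nilpotent subalgebras.
By Kegel's theorem, two nilpotent summands are not enough.
\begin{quote}
Does every algebra embed in a simple algebra which is a sum of two nil
subalgebras?
\end{quote}
To our knowledge both questions have remained open. We answer both
affirmatively, over every field, in Proposition~\ref{main}. The sum is direct,
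and each summand is the union of a chain of nilpotent ideals. Without
simplicity, the embedding exists over any commutative ring, so that every ring
lies in a sum of two locally nilpotent rings. This is in sharp contrast with
sums of two PI rings, which are PI by K\c epczyk's theorem \cite{Kep}.

The method is to postpone the diagonal. A matrix algebra is a sum of two nilpotent
subalgebras and its diagonal. If $e$ is an idempotent matrix with zero diagonal,
then $x\mapsto x\tens e$ is a homomorphism into a larger matrix algebra which respects the two nilpotent parts
and sends the whole algebra into their sum. In the direct limit no
diagonal is left. This is carried out in Section~2. In Section~3 we show that
every countably generated algebra embeds in a finitely generated sum of the same kind, which
over a field can be taken primitive (Proposition~\ref{fg.main}). We do not know
whether finite generation and simplicity can be had together. In Section~4 we
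show that a locally matricial algebra of countable dimension is a sum of two nil
subalgebras precisely when it has no nonzero trace and no nonzero unital
quotient (Proposition~\ref{af}).

Several ingredients come from elsewhere. An idempotent $4\times4$ matrix
with zero diagonal in characteristic zero appears in \cite{GS}; see also
\cite{FPS}. The ordering that we put on a tensor product is the one behind the
refinement embeddings of triangular operator algebras \cite{Pow}. In Section~3,
bounded real weights with an irrational step are used as in
\cite{Kel1,Kel2,Sal}, and countably many generators are stored in one infinite
matrix as in \cite{AAJZ}. We give all the arguments that we need.

\bigskip
{\sc Preliminaries.} Algebras are associative, over a commutative ring $K$ with
$1$, and need not be unital. Rings are the case $K=\Z$. The letter $k$ always denotes a
field. Tensor products are over the ground ring, $R^1=K\oplus R$ is $R$ with an
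identity adjoined, and $[R,R]$ is the linear span of all commutators. We write
$E_{ij}$ for matrix units.

An algebra is {\em Wedderburn radical} if it is the sum of its nilpotent ideals.
A finite sum of nilpotent ideals is nilpotent, so this means that every element lies
in a nilpotent ideal. The property therefore passes to subalgebras, and it implies
that the algebra is locally nilpotent, and in particular nil. We call $R$ a {\em Wedderburn
sum} if $R=A\oplus B$ as a $K$-module, where $A$ and $B$ are Wedderburn radical
subalgebras.

One restriction on sums of nil subalgebras is immediate:
\begin{equation}\label{nounit}
\mbox{\em a sum of two nil subalgebras has no nonzero unital quotient.}
\end{equation}
Indeed, in such a quotient we would have $1=a+b$ with $a,b$ nilpotent, and $b=1-a$
would be both nilpotent and invertible. In particular, the simple algebras below
cannot be unital.

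We use the standard facts that the tensor product of a simple unital $k$-algebra
with a central simple one is simple, and that the Weyl algebra over a field of
characteristic zero is central simple. Central simple algebras are unital but
need not be finite-dimensional.

\section{Triangular Decompositions and Their Limits}

We begin by isolating the property of matrix algebras on which the construction
rests.

\begin{df}
A {\em triangular decomposition} of a unital algebra $T$ is a direct sum of
$K$-modules
\[ T=N^+\oplus D\oplus N^-,\]
where $D$ is a subalgebra containing $1$, and $N^\pm$ are nilpotent subalgebras
with $DN^\pm+N^\pm D\subset N^\pm$. The elements of $N^+\oplus N^-$ are called
{\em off-diagonal}.
\end{df}

For a unital algebra $\Lambda$, we always decompose $M_m(\Lambda)$ into its
strictly upper triangular, diagonal and strictly lower triangular parts. Any
unital algebra also has the trivial decomposition, with $N^\pm=0$.

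\begin{lemma}\label{tensor}
Let $T_i=N_i^+\oplus D_i\oplus N_i^-$, $i=1,2$, be triangular decompositions.
Then
\begin{equation}\label{lex}
N^\pm=(N_1^\pm\tens T_2)\oplus(D_1\tens N_2^\pm),\qquad D=D_1\tens D_2
\end{equation}
is a triangular decomposition of $T_1\tens T_2$. If $e\in T_2$ is off-diagonal,
then
\[ N_1^\pm\tens e\subset N^\pm,\qquad T_1\tens e\subset N^+\oplus N^-.\]
\end{lemma}
\proof The sum is direct and equals $T_1\tens T_2$, because tensor products
distribute over direct sums. Since $N_i^\pm$ is a $D_i$-bimodule, $N^\pm$ is a
subalgebra and a $D$-bimodule, and $N_1^\pm\tens T_2$ is an ideal of $N^\pm$. This
ideal is nilpotent, and so is the quotient $D_1\tens N_2^\pm$. Hence $N^\pm$ is
nilpotent. The first inclusion is clear from (\ref{lex}). The second follows from
it and from $D_1\tens e\subset D_1\tens N_2^++D_1\tens N_2^-$. \qed

\begin{prop}\label{limit}
Let $T$ have a triangular decomposition and an off-diagonal idempotent $e$, and
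suppose that $\lambda(e)=1$ for some $K$-linear map $\lambda:T\to K$. For a unital
algebra $S$, let $R=R(S,T,e)$ be the direct limit of the algebras
\[ R_n=S\tens T^{\tens n},\qquad n\ge0,\]
under the maps $\iota:R_n\to R_{n+1}$, $\iota(x)=x\tens e$. Then we have the
following:

1. The maps $\iota$ are injective homomorphisms. In particular $S=R_0$ is a
subalgebra of $R$.

2. $R$ is a Wedderburn sum, and each summand is the union of a chain of nilpotent
ideals.

3. If $TeT=T$, then $R=R\theta R$, where $\theta$ is the identity of $S$.

4. If $K=k$, $S$ is simple and $T$ is central simple, then $R$ is simple.
\end{prop}
\proof 1. The map $\iota$ is multiplicative because $e^2=e$, and
${\rm id}\tens\lambda$ is a left inverse to it. From now on we regard $R$ as the
union of the $R_n$.

2. Give $R_0$ the trivial decomposition. Applying Lemma~\ref{tensor} repeatedly to
$R_{n+1}=R_n\tens T$, we get triangular decompositions
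$R_n=N_n^+\oplus D_n\oplus N_n^-$ with
\[ N_n^\pm\subset N_{n+1}^\pm,\qquad R_n\subset N_{n+1}^+\oplus N_{n+1}^-.\]
Put $A=\bigcup_nN_n^+$ and $B=\bigcup_nN_n^-$. By the first inclusion these are
subalgebras with $A\cap B=0$. By the second, $A+B=R$.

Fix $n$. Induction on $m\ge n$, using (\ref{lex}), gives
$D_m\subset D_n\tens T^{\tens(m-n)}$ and
\[ N_n^+\tens T^{\tens(m-n)}\ \subset\ N_m^+\ \subset\
(N_n^+\oplus D_n)\tens T^{\tens(m-n)}.\]
So the left hand side is an ideal of $N_m^+$. Its index of nilpotence is at most that
of $N_n^+$, independently of $m$. These ideals increase with $m$, so their union
$I_n$ is a nilpotent ideal of $A$ containing $N_n^+$. We have $I_n\subset I_{n+1}$
and $A=\bigcup_nI_n$. The same argument applies to $B$.

3. As an element of $R_n$, $\theta$ is $1\tens e^{\tens n}$, and this generates
$R_n$ as an ideal.

4. Each $R_n$ is simple. A nonzero ideal of $R$ meets $R_n$ nontrivially for all
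large $n$, and so contains these $R_n$. \qed

It remains to find off-diagonal idempotents. In positive characteristic there is one
with scalar entries.

\begin{ex}\label{charp}
Let $k$ have characteristic $p>0$, let $m\equiv1$ modulo $p$, and let $J\in M_m(k)$
be the matrix with all entries $1$. Then $e=1-J$ is an idempotent of rank $m-1$ with
zero diagonal. For $m=p+1$, the pair $T=M_m(k)$, $e$ satisfies all the conditions
on $T$ and $e$ in Proposition~\ref{limit}.
\end{ex}
\proof We have $J^2=mJ=J$, and $J$ has rank one. For $m>1$ the idempotent $e$ is
nonzero, and $M_m(k)$ is central simple. \qed

In characteristic zero the trace rules out scalar entries, but the Weyl algebra
will do.

\begin{ex}\label{weyl}
Let $K$ be arbitrary, and let $\Lambda$ be the unital algebra generated by $t,\partial$
with $\partial t-t\partial=1$. Put $a=2\partial$, $b=t$, $c=1-ab$, and
\[ u=\begin{pmatrix}ab&a\\ c&c\\ 0&-a-c\\ bab+c&0\end{pmatrix},\qquad
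v=\begin{pmatrix}1&1&1&0\\ -b&-1&0&1\end{pmatrix}.\]
Then $e=uv$ is an off-diagonal idempotent of $T=M_4(\Lambda)$, with $TeT=T$, and
$\lambda(e)=1$ for some linear map $\lambda:T\to K$. If $K$ is a field of
characteristic zero, then $T$ is central simple.
\end{ex}
\proof Since $ab-ba=2$, we have
\[ vu=\begin{pmatrix}ab+c&a+c-(a+c)\\ -bab-c+(bab+c)&-ba-c\end{pmatrix}
=\begin{pmatrix}1&0\\0&1\end{pmatrix}.\]
Hence $e^2=u(vu)v=e$. The diagonal entries of $e$ are $ab-ab$, $c-c$, $0$ and $0$.
The equality $veu=1$ shows that the entries of $e$ generate the unit ideal of
$\Lambda$, so $TeT=T$. The monomials $t^i\partial^j$ form a $K$-basis of $\Lambda$,
and the $(2,3)$ entry of $e$ is $c=-1-2t\partial$. So we may take $\lambda$ to be minus
the coefficient of $1$ in the $(2,3)$ entry. The last statement follows from the
corresponding one for $\Lambda$. \qed

To obtain simple algebras we also need the following well-known fact
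(cf.\ \cite{Bok}).

\begin{lemma}\label{simple}
Every $k$-algebra $S$ embeds in a simple unital algebra of dimension
$\kappa=\max(\dim S,\aleph_0)$.
\end{lemma}
\proof Replacing $S$ by $S^1[t]$, we may assume that $S$ is unital of dimension
$\kappa$. Let $S$ act by left multiplication on $V=S\tens W$, where $\dim W=\kappa$.
Choose a basis of $S$, with one index called $0$, and let the corresponding matrix
units $E_{ij}$ act on the first factor of $V$. Since $\dim E_{00}V=\dim V$, there are
$\varphi,\psi\in\End(V)$ with $\psi E_{00}\varphi=1$. The algebra $S'$ generated by $S$,
the $E_{ij}$, $\varphi$ and $\psi$ has dimension $\kappa$. If $0\ne s\in S$, then some
$E_{0i}sE_{j0}$ is a nonzero multiple of $E_{00}$, so $s$ generates the unit ideal of
$S'$. The union of $S\subset S'\subset S''\subset\cdots$ is therefore simple. \qed

We can now answer both questions of the Introduction.

\begin{prop}\label{main}
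1. Every algebra over a commutative ring $K$ embeds in a Wedderburn sum. In
particular, every ring is a subring of a direct sum of two locally nilpotent
subrings.

2. Every algebra $S$ over a field embeds in a simple Wedderburn sum of dimension
$\max(\dim S,\aleph_0)$ which contains a nonzero idempotent.
\end{prop}
\proof 1. Given $S$, take $R(S^1,T,e)$ with $T,e$ as in Example~\ref{weyl}.

2. By Lemma~\ref{simple} we may assume that $S$ is simple, unital and
infinite-dimensional. Take $R(S,T,e)$, with $T,e$ from Example~\ref{charp} in positive
characteristic and from Example~\ref{weyl} in characteristic zero. It is a simple
Wedderburn sum by Proposition~\ref{limit}, it has the same dimension as $S$, and
the identity of $S$ is a nonzero idempotent in it. \qed

\section{Finitely Generated Sums}

The algebras of Section~2 are unions of strictly increasing chains of subalgebras, so they are
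not finitely generated, unlike the classical examples. We now place them inside
finitely generated Wedderburn sums. For an algebra $C$, let $M_\infty(C)$ be the
algebra of $\Z\times\Z$ matrices over $C$ with finitely many nonzero entries. It is
an ideal of the algebra $\mathcal M$ of those $\Z\times\Z$ matrices over $C^1$ which
have finitely many nonzero entries in each row and each column.

Fix an irrational number $\alpha\in(0,1)$, and let $w(n)\in[0,1)$ be the fractional
part of $n\alpha$. The function $w:\Z\to[0,1)$ is injective, and the values $w(n)$,
$n>0$, are dense. We use it to order the rows and columns.

\begin{df}\label{AB}
Let $C=A_0\oplus B_0$ be a Wedderburn sum. We denote by $\mathcal A$ the set of
$r\in\mathcal M$ such that

1. the diagonal entries of $r$ lie in $A_0$, and only finitely many are nonzero;

2. for some $\epsilon>0$ we have $w(m)-w(n)\ge\epsilon$ whenever $m\ne n$ and
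$r_{mn}\neq0$.

\noindent We define $\mathcal B$ in the same way, with $B_0$ in place of $A_0$ and
$w(n)-w(m)$ in place of $w(m)-w(n)$.
\end{df}

\begin{lemma}\label{ABlemma}
$\mathcal A$ and $\mathcal B$ are Wedderburn radical subalgebras of $\mathcal M$.
Moreover $\mathcal A\cap\mathcal B=0$, and
\[ M_\infty(C)=(M_\infty(C)\cap\mathcal A)+(M_\infty(C)\cap\mathcal B).\]
\end{lemma}
\proof Let $r,r'\in\mathcal A$. A nonzero product $r_{mq}r'_{qn}$ has
$w(m)\ge w(q)\ge w(n)$. If $m=n$, this forces $q=m$. If $m\neq n$, one of the two
entries is off the diagonal. Hence $rr'\in\mathcal A$.

Let $\mathcal A_\epsilon$ consist of the elements of $\mathcal A$ with zero diagonal
which satisfy Condition~2 for the given $\epsilon$. The same observation shows that it
is an ideal of $\mathcal A$. Since $w$ takes values in $[0,1)$, we have
$\mathcal A_\epsilon^N=0$ when $N\epsilon\ge1$. Next, let $I$ be an ideal of $A_0$ with
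$I^\nu=0$. We have $(aE_{mm})r(a'E_{mm})=ar_{mm}a'E_{mm}$, with $r_{mm}\in A_0$ for
$r\in\mathcal A$. So the ideal of $\mathcal A$ generated by $IE_{mm}$ has zero $\nu$-th
power. Every element of $\mathcal A$ lies in a finite sum of ideals of these two
kinds. Thus $\mathcal A$ is Wedderburn radical, and likewise $\mathcal B$.

An element of $\mathcal A\cap\mathcal B$ is diagonal with entries in $A_0\cap B_0=0$.
Finally, let $c\in C$. For $m\ne n$, the matrix $cE_{mn}$ lies in $\mathcal A$ or
$\mathcal B$ according to the sign of $w(m)-w(n)$. For $m=n$ we use $C=A_0+B_0$. \qed

\begin{prop}\label{fg}
Let $C$ be a Wedderburn sum which is spanned over $K$ by a countable set, and suppose
that $C=C\theta C$ for an idempotent $\theta\in C$. Then there is a subalgebra
$R\subset\mathcal M$, generated by five elements, with the following properties:

1. $R$ contains $M_\infty(C)$.

2. $R=(R\cap\mathcal A)\oplus(R\cap\mathcal B)$, so that $R$ is a Wedderburn sum.

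3. If $K=k$ and $C$ is simple, then $R$ is primitive.
\end{prop}
\proof Let $P=\{n\in\Z:\ w(n)<1-\alpha\}$. This set is unbounded above and below, and
\[ w(n+1)-w(n)=\begin{cases}\alpha& n\in P,\\ \alpha-1& n\notin P.\end{cases}\]
Choose $c_n\in C$, $n\in P$, so that each member of a countable spanning set $X$ of $C$
equals $c_n$ for infinitely many positive $n$ and for infinitely many negative $n$.
Choose $\gamma\in(0,1)$ such that $\delta=1-2\gamma$ is not in $\Q+\Q\alpha$, and integers
$0<n_1<n_2<\cdots$ with $w(n_i)\to\gamma$. Since $w(-n_i)=1-w(n_i)$, we have
\begin{equation}\label{error}
\epsilon_i:=w(-n_i)-w(n_i)-\delta\ \longrightarrow\ 0.
\end{equation}
We let $R$ be generated by
\[ x=\sum_{n\in P}E_{n+1,n},\qquad y=\sum_{n\notin P}E_{n+1,n},\qquad
d=\sum_{n\in P}c_nE_{n+1,n},\]
\[ z=\sum_{i\ge1}\theta E_{-n_i,n_i},\qquad f=\theta E_{00}.\]

1. Let $s=x+y$ be the shift. A factor $s^0$ below is to be omitted. Given $m,n\in\Z$,
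choose $i$ with $n_i\ge-m$ and $n_i\ge n$. Then
\[ s^{m+n_i}zs^{n_i}f=\theta E_{m0},\qquad fs^{n_i}zs^{n_i-n}=\theta E_{0n},\]
so all these matrices lie in $R$. Given also $c,c'\in X$, choose $j,l\in P$ with $j<m$,
$l\ge n$, $c_j=c$ and $c_l=c'$. Then
\[ s^{m-j-1}d\,(\theta E_{j0})=c\theta E_{m0},\qquad
(\theta E_{0,l+1})\,d\,s^{l-n}=\theta c'E_{0n}.\]
Their product $c\theta c'E_{mn}$ lies in $R$, and such elements span $M_\infty(C)$.

2. Since $f$ lies in the ideal $M_\infty(C)$, the algebra $R$ is spanned by
$M_\infty(C)$ and the nonempty words in $x,y,d,z$. By Lemma~\ref{ABlemma} and Part~1,
it is enough to show that each such word $g$ is congruent modulo $M_\infty(C)$ to an
element of $\mathcal A$ or of $\mathcal B$. That element then lies in $R$.

Give the letters $x,d,y,z$ the weights $\alpha,\alpha,\alpha-1,\delta$ respectively.
Let $\ell$ be the length of $g$, and $\omega$ the sum of the weights of its letters.
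Then $\omega\ne0$. If $z$ occurs in $g$, this is because
$\delta\notin\Q+\Q\alpha$, and otherwise it is because $\omega\in\ell\alpha+\Z$.

Each letter is supported on the graph of a partial injection of $\Z$. So a nonzero
entry $g_{mn}$ comes from a unique path $n=q_0,q_1,\ldots,q_\ell=m$ which follows these
partial injections. Such a path is determined by any one $q_h$ together with its
position $h$. Along the path, each letter other than $z$ changes $w$ by exactly its weight. The
letter $z$, in a step from $n_i$ to $-n_i$, changes $w$ by $\delta+\epsilon_i$.

If $z$ does not occur in $g$, then $w(m)-w(n)=\omega$ for every nonzero entry, so $g$
itself lies in $\mathcal A$ or $\mathcal B$. Suppose that $z$ occurs. Then all entries
of $g$ lie in $C$. By (\ref{error}) there is $i_0$ with
$|\epsilon_i|<|\omega|/(2\ell)$ for $i>i_0$. Only finitely many paths contain a $z$-step
with $i\le i_0$, so the corresponding entries form an element $g'\in M_\infty(C)$. Every
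nonzero entry of $g-g'$ satisfies
\[ |w(m)-w(n)-\omega|<|\omega|/2.\]
Hence $g-g'$ lies in $\mathcal A$ if $\omega>0$, and in $\mathcal B$ if $\omega<0$.

3. The algebra $M=M_\infty(C)$ is simple and contains a nonzero idempotent. It is
therefore not Jacobson radical, and it has a faithful irreducible left module $V$. As
$M$ is an ideal of $R$, the action extends to $R$. The annihilator $I$ of $V$ in $R$
meets $M$ trivially, so $IM=0$. Hence every entry $\mu+c\in k\oplus C$ of an element of
$I$ satisfies $(\mu+c)C=0$.

The left annihilator of $C$ in $C$ is a proper ideal, so it is zero. If $\mu\neq0$,
then $u=-c/\mu$ is a left identity of $C$. Then $(c'-c'u)C=0$ for all $c'\in C$, so $u$ is
a two-sided identity, contrary to (\ref{nounit}). Thus $\mu=0$, and then $c=0$. So $I=0$
and $R$ is primitive. \qed

\begin{prop}\label{fg.main}
1. Every countably generated algebra over a commutative ring embeds in a five-generated
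Wedderburn sum.

2. Every algebra of countable dimension over a field embeds in a five-generated
primitive Wedderburn sum.
\end{prop}
\proof In each case the algebra $C$ constructed in the corresponding part of
Proposition~\ref{main} is spanned by a countable set, and $C=C\theta C$ by Part~3 of
Proposition~\ref{limit}. In the second case $C$ is simple. Now apply
Proposition~\ref{fg} and embed $C$ as $CE_{00}$. \qed

\section{The Locally Finite Case}

In this section the ground ring is a field $k$. An algebra is {\em locally finite} if its
finitely generated subalgebras are finite-dimensional. Here the characteristic makes a
difference.

\begin{prop}\label{lf}
1. In characteristic zero, a locally finite algebra which is a sum of two nil subalgebras
is locally nilpotent.

2. In characteristic $p>0$, every locally finite algebra embeds in a locally finite
Wedderburn sum.
\end{prop}
\proof 1. Otherwise the algebra has a finite-dimensional subalgebra which is not
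nilpotent, and hence it has a nonzero idempotent $\theta$. Write $\theta=a+b$ with $a,b$
nilpotent, and let $E$ be the finite-dimensional algebra generated by $a$ and $b$. Left
multiplications by $a$ and $b$ on $E$ have trace zero, while left multiplication by
$\theta$ has trace $\dim\theta E\ne0$. This is a contradiction.

2. Given $S$, take $R(S^1,T,e)$ with $T,e$ as in Example~\ref{charp}. It is a union of
matrix algebras over $S^1$. \qed

For an important class of locally finite algebras we can say exactly when a decomposition
exists. We call $R$ {\em locally matricial} if it is the union of a chain
$R_1\subset R_2\subset\cdots$ of finite direct products of full matrix algebras over $k$. In
particular $R$ has countable dimension. The inclusions need not preserve the identities
$1_n\in R_n$.

\begin{prop}\label{af}
For a nonzero locally matricial algebra $R$ the following are equivalent:

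1. $R$ is a Wedderburn sum.

2. $R$ is a sum of two nil subalgebras.

3. $R=[R,R]$, and $R$ has no nonzero unital quotient.

\noindent These conditions imply that $k$ has positive characteristic.
\end{prop}
\proof Clearly 1 implies 2. A nilpotent matrix has trace zero, so it is a sum of
commutators. Together with (\ref{nounit}), this shows that 2 implies 3. We now assume 3,
and we may suppose that $R_1\ne0$.

Fix $n$ and a system of matrix units $E_{qr}$ for $R_n$. Here $q$ and $r$ belong to the
same block of a finite set $Q_n$, which is partitioned according to the simple factors of
$R_n$. We claim that for all large $m$, every simple $R_m$-module $V$ with $R_nV\ne0$ has
the following two properties:

(a) the rank of each $E_{qq}$ on $V$ is zero in $k$;

(b) the kernel of $1_n$ on $V$ has dimension at least $|Q_n|$.

\noindent For large $m$, all the $E_{qq}$ lie in $[R_m,R_m]$, so they have trace zero on $V$.
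This gives (a). Some $E_{qq}$ has positive rank on some $V$, so $k$ has characteristic $p>0$.

Suppose that (b) fails for modules $V_m$, with $m$ in an infinite set. Choose a
nonprincipal ultrafilter $\mathcal U$ on this set. Each element of $R$ acts on $V_m$ for all
large $m$, so we have a homomorphism $\varphi$ from $R$ to the ultraproduct of the algebras
$\End(V_m)$, and $\varphi(1_n)\neq0$. For $l\ge n$, the dimension of the kernel of $1_l$ on
$V_m$ is less than $|Q_n|$ whenever $m\ge l$. It therefore takes a constant value $\nu_l$ for
$\mathcal U$-almost all $m$. The sequence $\nu_l$ does not increase, so it is constant for
$l\ge l_0$, say. For such $l$, the idempotent $1_l-1_{l_0}$ has rank zero on almost all $V_m$,
so $\varphi(1_l)=\varphi(1_{l_0})$. Then $\varphi(1_{l_0})$ is an identity for
$\varphi(R)\neq0$, contrary to 3. This proves the claim.

We now choose, inductively, a subsequence of the $R_n$, matrix units for each of its terms,
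and a linear order on each index set $Q_n$. The choices for the first term are arbitrary. Let
$N_n^+$ be spanned by the $E_{qr}$ with $q<r$, and $N_n^-$ by those with $q>r$. Given the choices
for $R_n$, pick $m>n$ as in the claim and rename $R_m$ as $R_{n+1}$.

Let $V$ run through the simple $R_{n+1}$-modules, one for each simple factor. If
$R_nV\neq0$, use (b) to choose linearly independent vectors $v_q$, $q\in Q_n$, in the kernel of
$1_n$. Let $V_\infty$ be a complement to their span in that kernel, and put
\[ V_q=E_{qq}V\oplus kv_q,\qquad\mbox{so that}\qquad
V=\bigoplus_{q\in Q_n}V_q\ \oplus\ V_\infty.\]
If $R_nV=0$, put $V_\infty=V$ and $V_q=0$. In both cases
\begin{equation}\label{blocks}
E_{qr}V_r\subset V_q,\qquad E_{qr}V_{r'}=0\quad\mbox{for } r'\in Q_n\cup\{\infty\},\ r'\ne r.
\end{equation}
If $V_q\neq0$, then $E_{qq}$ acts on it as an idempotent with one-dimensional kernel, and
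$\dim V_q\equiv1$ modulo $p$ by (a). Idempotent matrices of the same size and rank are similar.
So by Example~\ref{charp} we can choose a basis of $V_q$ in which $E_{qq}$ has zero diagonal.
Choose any basis of $V_\infty$.

Let $Q_{n+1}$ be the disjoint union of all these bases, for all $V$, and take the corresponding
matrix units of $R_{n+1}$. Define $\pi:Q_{n+1}\to Q_n\cup\{\infty\}$ by sending the basis vectors
of each $V_q$ to $q$. Regard $\infty$ as larger than every element of $Q_n$, and order $Q_{n+1}$
in any way for which $\pi$ is weakly increasing. By (\ref{blocks}), each $E_{qr}$ is a linear
combination of matrix units $E_{q'r'}$ of $R_{n+1}$ with $\pi(q')=q$ and $\pi(r')=r$. For $q=r$,
only units with $q'\neq r'$ occur, by our choice of bases. Hence
\[ N_n^\pm\subset N_{n+1}^\pm,\qquad R_n\subset N_{n+1}^+\oplus N_{n+1}^-.\]
As in Proposition~\ref{limit}, it follows that $R=A\oplus B$ for the subalgebras
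$A=\bigcup_nN_n^+$ and $B=\bigcup_nN_n^-$.

Finally, fix $n$ and put $\pi(\infty)=\infty$. Iterating $\pi$ gives weakly increasing maps
$\pi_n:Q_m\to Q_n\cup\{\infty\}$ for $m\ge n$. The matrix units $E_{qr}$ of $R_m$ with
$\pi_n(q)<\pi_n(r)$ span an ideal of $N_m^+$ whose $(|Q_n|+1)$-th power is zero. These ideals
increase with $m$, and the first of them is $N_n^+$. Their union is a nilpotent ideal of $A$
containing $N_n^+$. So $A$ is Wedderburn radical, and likewise $B$. \qed

We close with two explicit examples.

\begin{ex}
Let $U=M_{m_1}(k)\tens M_{m_2}(k)\tens\cdots$ be an infinite tensor product, formed with the
unital inclusions $x\mapsto x\tens1$. Then $M_\infty(U)$ is a sum of two nil subalgebras if and
only if $m_i=0$ in $k$ for infinitely many $i$.
\end{ex}
\proof The algebra $M_\infty(U)$ is locally matricial, simple and not unital. So by
Proposition~\ref{af} we only have to decide when it is spanned by commutators. The inclusion at
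stage $i$ multiplies traces by $m_i$. If infinitely many $m_i$ vanish in $k$, then every element
eventually has trace zero and is a sum of commutators. Otherwise, from some stage on, the traces
can be rescaled so as to be compatible. They then define a nonzero linear map which vanishes on
commutators. \qed

A finite-dimensional Lie algebra which is a sum of two nilpotent subalgebras is solvable in
characteristic $p>2$ (see \cite{Zus}). The locally finite analogue fails as badly as possible.

\begin{ex}
Let $k$ have characteristic $p>0$, and let $F=R(k,T,e)$ with $T=M_{p+1}(k)$ and $e=1-J$. Under
the commutator, $F$ is a simple locally finite Lie algebra which is the direct sum of two locally
nilpotent subalgebras.
\end{ex}
\proof Since $e$ has trace zero, $x\tens e$ has trace zero for every $x$. So $F$ is the union of
the Lie algebras $\mathfrak{sl}_d(k)$, $d=(p+1)^n$, $n\ge1$. These are simple because $p$ does not
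divide $d$. The two summands given by Proposition~\ref{limit} are locally nilpotent as associative
algebras, and hence as Lie algebras. \qed

\end{document}
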